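\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[paper=a4paper,margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Large solution-free sets via cap sets and tangent subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct subsets of $\{1,\dots,N\}$ of size $\Omega(N^{0.619})$ with no nontrivial solution to
\[3x+y=2z+2w.\]
The previous exponent for this equation, which is Problem 16 in Green's list, was $0.5608\ldots$, due to Hametner and Solymosi. The construction uses base $3$, where the variable $x$ acts only through carries. Cap sets control the other three variables, and a family of tangent subspaces detects the carries. The same method gives sets of size $N^{4/7-o(1)}$ for every translation-invariant equation $ax+by=cz+dw$ in which some prime divides exactly one coefficient, whether or not $abcd$ is a square.
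\end{abstract}

\maketitle

\section{Introduction}

Let
\[L(x_1,\dots,x_s)=c_1x_1+\dots+c_sx_s\]
be a linear form with nonzero integer coefficients that is \emph{translation-invariant}, meaning that $c_1+\dots+c_s=0$. Following Ruzsa \cite{Ruz}, a solution to $L=0$ is \emph{trivial} if, for every value it takes, the coefficients of the variables with that value add up to zero. We write $r_L(N)$ for the maximum size of a subset of $[N]=\{1,\dots,N\}$ that contains only trivial solutions. The form has \emph{genus one} if no nonempty proper subset of its coefficients has sum zero. In that case the trivial solutions are the constant ones.

Ruzsa asked whether $r_L(N)=N^{1-o(1)}$ for all forms of genus one. Behrend's construction \cite{Beh} confirms this when all coefficients but one have the same sign. The standard test case beyond these is
\[L_3(x,y,z,w)=3x+y-2z-2w,\]
which is the subject of Problem 16 in \cite{Gre}. Ruzsa proved that $r_{L_3}(N)=\Omega(\sqrt N)$. Hametner and Solymosi \cite{HS} recently raised the exponent to $\log 15/\log 125=0.5608\ldots$, by applying combinatorial degenerations to a set of $15$ points in $\F_5^3$ found by computer. They also report slightly better examples in higher dimensions, and a similar bound found independently by Mehta.

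Our bound is expressed in terms of cap sets. A \emph{cap set} is a subset of $\F_3^m$ in which $y+z+w=0$ implies $y=z=w$. Let $\Theta$ be the supremum of $|C|^{1/m}$ over all $m\ge1$ and all cap sets $C\subseteq\F_3^m$. It is known that
\begin{equation}\label{eq:theta}
2.2202\le\Theta\le2.756.
\end{equation}
The lower bound is from \cite{Fun}, building on \cite{Ede,Tyr}, and the upper bound is due to Ellenberg and Gijswijt \cite{EG}. For a probability vector $\pi$, put $H_q(\pi)=-\sum_r\pi_r\log_q\pi_r$.

\begin{theorem}\label{thm:L3}
For every probability vector $\pi=(\pi_0,\pi_1,\pi_2)$,
\[r_{L_3}(N)\ge N^{\alpha-o(1)},\quad\text{where }\alpha=\min\left\{H_3(\pi),\ \left(1-\frac{\pi_1}2-\pi_2\right)\log_3\Theta\right\}.\]
In particular, $r_{L_3}(N)=\Omega(N^{0.619})$.
\end{theorem}

The bound $\Theta>2.2292$ in a recent preprint of Lu \cite{Lu} raises the exponent to $0.621$. Even the nine-point cap set in $\F_3^3$ gives $0.578$, so the improvement over \cite{HS} does not depend on any computer construction.

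\medskip

The transfer theorem of \cite{HS} requires a modulus that creates no new zero sums among the coefficients, and this excludes $3$. We use exactly that modulus. Modulo $3$ the equation reads $y+z+w=0$, so a cap set of digits forces the lowest digits of $y,z,w$ to agree. Nothing is learned about the lowest digit of $x$, but any discrepancy in it produces a carry into the next place. Since $y,z,w$ are by then known to share their lowest digit, we can confine their next digits to a common subspace that depends on that digit and contains no possible nonzero carry.

This asks for digits with two unrelated properties: they must form a cap set, and each must lie on a large affine subspace that avoids the others. Theorem \ref{thm:main} below shows that the two properties may be supplied by two different sets, with no loss in the exponent.

\medskip

The method applies to many other forms
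\begin{equation}\label{eq:L4}
L_4(x,y,z,w)=ax+by-cz-dw,\qquad a,b,c,d\in\Z_{>0},\quad a+b=c+d.
\end{equation}
For those of genus one, Ruzsa obtained the exponent $1/2$. When $abcd$ is not a square, Hametner and Solymosi used \cite{HT} to improve this by a very small amount depending on the form. We obtain a uniform improvement under a different hypothesis.

\begin{theorem}\label{thm:four}
Let $L_4$ be as in \eqref{eq:L4}. Suppose that a prime $p$ divides exactly one of $a,b,c,d$, and let $q$ be the largest power of $p$ dividing that coefficient. Then
\[r_{L_4}(N)\ge N^{\alpha-o(1)},\quad\text{where }\alpha=\max\left\{\frac47,\ \frac23-\frac1{3(q^{1/3}-1)}\right\}.\]
\end{theorem}

This covers $9x+y-5z-5w$, for which $abcd$ is a square. It also covers $x+5y-3z-3w$, for which Gyarmati \cite{Gya} obtained the exponent $0.5283\ldots$. It does not cover every form with $abcd$ a nonsquare, as the example $3x+3y-4z-2w$ shows.

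We do not settle Ruzsa's question for $L_3$, and we know of no upper bound of the form $N^{1-c}$ with $c>0$. We do show that Theorem \ref{thm:main} in base $3$ cannot give an exponent above $0.74$.

\medskip

Section \ref{sec:transfer} contains the general construction. In Section \ref{sec:examples} we build the tangent sets it needs, deduce Theorem \ref{thm:L3}, and show that these sets are essentially optimal in base $3$. Theorem \ref{thm:four} is proved in Section \ref{sec:four}.

\section{Tangent sets and solution-free sets}\label{sec:transfer}

In this section and the next, $L$ is a translation-invariant form in $s\ge3$ variables, and $q\ge2$ is an integer such that
\[c_1=qu,\qquad\gcd(q,u)=1.\]
Write $\Z_q=\Z/q\Z$. Modulo $q$ the first variable drops out, leaving
\[L'(x_2,\dots,x_s)=c_2x_2+\dots+c_sx_s,\qquad c_2+\dots+c_s\equiv0\pmod q.\]
We call $C\subseteq\Z_q^m$ an \emph{$L'$-cap} if every solution to $L'=0$ in $C$ is constant. We call $S\subseteq\Z_q^n$ \emph{$m$-tangent} if for each $t\in S$ there is a subgroup $V_t\subseteq\Z_q^n$, isomorphic to $\Z_q^m$, such that
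\[(t+V_t)\cap S=\{t\}.\]
For prime $q$ and $m=1$, such sets correspond to the induced matchings in point-line incidence graphs studied in \cite{HPVZ}. We will need $m$ to be proportional to $n$.

\begin{theorem}\label{thm:main}
Let $S\subseteq\Z_q^n$ be nonempty and $m$-tangent, and suppose that $\Z_q^m$ contains an $L'$-cap with at least $|S|$ elements. Then
\[r_L(N)\ge N^{\frac1n\log_q|S|}\exp\left(-O_{L,q,n}\left(\sqrt{\log N}\right)\right).\]
\end{theorem}

Each digit in the construction is the sum of a point of $S$ and a point of a cap. The two summands encode neighbouring entries of an array, so that every entry is recorded once in each way. The entries are then recovered one at a time, in an order that reverses from each row to the next. This chaining is similar to block Markov coding with backward decoding in information theory; see \cite{EK}.

For $v\in\Z_q^n$, let $\widetilde v$ be its lift to $\{0,\dots,q-1\}^n$.

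\begin{lemma}\label{lem:zigzag}
Under the hypotheses of Theorem \ref{thm:main}, for every integer $K\ge2$ there is a set
\[Y\subseteq\{0,\dots,q^{K+2}-1\}^{nK},\qquad|Y|=|S|^{K(K-1)},\]
in which every solution to $L=0$ is constant.
\end{lemma}

\begin{proof}
Each $V_t$ is isomorphic to $\Z_q^m$, so we can choose injections $\psi_t:S\to V_t$, for $t\in S$, whose images are $L'$-caps. Fix a point $o\in S$. A \emph{word} is an array $a=(a_{j,i})$ of elements of $S$, indexed by $-1\le j\le K+1$ and $0\le i\le K$, such that
\[a_{j,i}=o\quad\text{unless }1\le j\le K\text{ and }1\le i\le K-1.\]
There are $|S|^{K(K-1)}$ words. We refer to $j$ as the row index. The \emph{digits} of a word are
\begin{equation}\label{eq:digit}
\xi_{j,i}=a_{j,i-1}+\psi_{a_{j-1,K-i}}(a_{j,i})\in\Z_q^n\qquad(0\le j\le K+1,\ 1\le i\le K).
\end{equation}
We assemble them into $K$ base-$q$ expansions, reversing every second row:
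\[X_k(a)=\sum_{j\text{ even}}q^j\,\widetilde\xi_{j,k}+\sum_{j\text{ odd}}q^j\,\widetilde\xi_{j,K+1-k}\qquad(1\le k\le K).\]
Thus, for $0\le j\le K$ and $1\le i\le K$, the digits $\xi_{j,K+1-i}$ and $\xi_{j+1,i}$ occupy places $j$ and $j+1$ of the same expansion. Put $X(a)=(X_1(a),\dots,X_K(a))$, and let $Y$ be the image of $X$.

Suppose that words $a^{(1)},\dots,a^{(s)}$ satisfy $L(X(a^{(1)}),\dots,X(a^{(s)}))=0$. We will show that they are all equal. This also proves that $X$ is injective, since if $X(a)=X(b)$ then the words $a,b,\dots,b$ give a solution.

Call a position $(j,i)$ \emph{half-settled} if $a^{(2)},\dots,a^{(s)}$ agree there, and \emph{settled} if all $s$ words agree there. We prove the following by induction on $j=0,\dots,K+1$.
\begin{itemize}
\item[$(P_j)$] All positions in rows of index less than $j$ are settled, and all positions in row $j$ are half-settled.
\end{itemize}
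The statement $(P_0)$ holds by the definition of a word, and $(P_{K+1})$ implies that the words are equal. So let $0\le j\le K$ and assume $(P_j)$.

\smallskip
\emph{Step 1: the carry.} Write $\xi^{(h)}$ for the digits of $a^{(h)}$. By \eqref{eq:digit} and $(P_j)$, all $s$ words have the same digits in rows of index less than $j$, and $a^{(2)},\dots,a^{(s)}$ have the same digits in row $j$. Fix $1\le i\le K$, and apply the equation to the expansion containing $\xi_{j,K+1-i}$ and $\xi_{j+1,i}$. The places below $j$ contribute zero, by translation invariance. Since $c_2+\dots+c_s=-c_1=-qu$, place $j$ contributes
\[q^{j+1}u\left(\widetilde\xi^{(1)}_{j,K+1-i}-\widetilde\xi^{(2)}_{j,K+1-i}\right).\]
Modulo $q^{j+2}$, the places above $j+1$ contribute nothing, and neither does the first word in place $j+1$. Dividing by $q^{j+1}$, we obtain
\begin{equation}\label{eq:carry}
u\left(\xi^{(1)}_{j,K+1-i}-\xi^{(2)}_{j,K+1-i}\right)+L'\left(\xi^{(2)}_{j+1,i},\dots,\xi^{(s)}_{j+1,i}\right)=0\quad\text{in }\Z_q^n.
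\end{equation}

\smallskip
\emph{Step 2: moving along the rows.} We show by induction on $i=0,\dots,K$ that
\begin{itemize}
\item[$(Q_i)$] the position $(j,K-i)$ is settled and the position $(j+1,i)$ is half-settled.
\end{itemize}
For $i=0$, every word has the entry $o$ in both positions. Let $1\le i\le K$ and assume $(Q_{i-1})$. Put
\[t'=a^{(1)}_{j,K-i},\qquad t=a^{(2)}_{j,K-i}=\dots=a^{(s)}_{j,K-i},\]
where the equalities hold by $(P_j)$. The two digits in \eqref{eq:carry} are
\begin{align*}
\xi_{j,K+1-i}&=a_{j,K-i}+\psi_{a_{j-1,i-1}}(a_{j,K+1-i}),\\
\xi_{j+1,i}&=a_{j+1,i-1}+\psi_{a_{j,K-i}}(a_{j+1,i}).
\end{align*}
In the first line, the second summand is the same for all $s$ words, by $(P_j)$ and $(Q_{i-1})$. In the second line, the first summand is the same for $a^{(2)},\dots,a^{(s)}$ by $(Q_{i-1})$, so it cancels in $L'$. Therefore \eqref{eq:carry} becomes
\begin{equation}\label{eq:key}
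u(t'-t)+L'\left(\psi_t\big(a^{(2)}_{j+1,i}\big),\dots,\psi_t\big(a^{(s)}_{j+1,i}\big)\right)=0.
\end{equation}
The second term lies in $V_t$ and $u$ is invertible modulo $q$, so $t'\in t+V_t$. As $t'\in S$, we get $t'=t$, and $(j,K-i)$ is settled. Now the second term of \eqref{eq:key} vanishes. Since $\psi_t$ is injective and its image is an $L'$-cap, $(j+1,i)$ is half-settled. This proves $(Q_i)$.

The statements $(P_j)$ and $(Q_0),\dots,(Q_K)$ together give $(P_{j+1})$.
\end{proof}

The passage from vectors to integers is standard; compare \cite[Lemma 2]{HS}. Let $c_L$ be the sum of the positive coefficients of $L$.

\begin{lemma}\label{lem:project}
If every solution to $L=0$ in $Y\subseteq\{0,\dots,Q-1\}^D$ is constant, then $r_L(N)\ge|Y|$ for all $N\ge(c_LQ)^D$.
\end{lemma}

\begin{proof}
Let $M=c_LQ$. The map $y\mapsto1+\sum_{k=1}^Dy_kM^{k-1}$ embeds $Y$ in $[M^D]$. A solution in the image gives $\sum_ke_kM^{k-1}=0$, where $e_k$ is the value of $L$ on the $k$th coordinates. The first nonzero $e_k$, if there were one, would be divisible by $M$. Since $|e_k|\le c_L(Q-1)<M$, all the $e_k$ vanish. The solution therefore comes from a solution in $Y$, and is constant.
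\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $N_K=(c_Lq^{K+2})^{nK}$. For large $N$, choose $K\ge2$ with $N_K\le N<N_{K+1}$. Then $\log N=nK^2\log q+O_{L,q,n}(K)$, and in particular $K=O(\sqrt{\log N})$. By Lemmas \ref{lem:zigzag} and \ref{lem:project},
\[\log r_L(N)\ge K(K-1)\log|S|=\frac{\log_q|S|}{n}\log N-O_{L,q,n}(K).\qedhere\]
\end{proof}

\section{Large tangent sets and examples}\label{sec:examples}

Our tangent sets consist of all vectors with prescribed numbers of entries of each value, as in the construction of Salem and Spencer \cite{SS}. The proof eliminates one value at a time, like the peeling arguments of \cite{KS,HS}. For $1\le r\le q-1$, put
\[g_r=\left\lfloor\frac{q-1}r\right\rfloor.\]

\begin{lemma}\label{lem:tangent}
Let $n=n_0+\dots+n_{q-1}$, and let $S\subseteq\Z_q^n$ be the set of vectors with exactly $n_r$ coordinates equal to $r$ for each $r$. Then $S$ is $m$-tangent for
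\[m=n-\sum_{r=1}^{q-1}\lceil n_r/g_r\rceil.\]
\end{lemma}

\begin{proof}
Fix $t\in S$. For each $r\ge1$, split the coordinates where $t$ equals $r$ into $\lceil n_r/g_r\rceil$ nonempty blocks of size at most $g_r$. Let $V_t$ consist of the vectors whose sum over each block is zero. The blocks are disjoint, so $V_t\cong\Z_q^m$.

Let $t'\in S\cap(t+V_t)$. We show, for $r=q-1,\dots,1$ in turn, that $t$ and $t'$ take the value $r$ in the same coordinates. Suppose this is known for all larger values, and let $B$ be a block on which $t$ equals $r$. Then $\widetilde{t'}_k\le r$ for all $k\in B$, so
\[0\le\sum_{k\in B}\big(r-\widetilde{t'}_k\big)\le g_rr\le q-1.\]
This sum is divisible by $q$, so every term is zero. Hence $t'$ equals $r$ in all $n_r$ coordinates where $t$ does, and it has no other coordinate equal to $r$. It follows that $t'=t$.
\end{proof}

Let $\kappa$ be the supremum of $\frac1m\log_q|C|$ over all $m\ge1$ and all nonempty $L'$-caps $C\subseteq\Z_q^m$. For a probability vector $\pi=(\pi_0,\dots,\pi_{q-1})$, put
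\[\delta_q(\pi)=\sum_{r=1}^{q-1}\frac{\pi_r}{g_r}.\]

\begin{proposition}\label{prop:rate}
For every probability vector $\pi$,
\[r_L(N)\ge N^{\alpha-o(1)},\quad\text{where }\alpha=\min\big\{H_q(\pi),\ (1-\delta_q(\pi))\kappa\big\}.\]
\end{proposition}

\begin{proof}
We may assume that $\alpha>0$. Fix $0<\beta<\alpha$, and apply Lemma \ref{lem:tangent} with $n$ large and $n_r=\pi_rn+O(1)$. By Stirling's formula, we get an $m$-tangent set with
\[|S|=q^{(H_q(\pi)+o(1))n},\qquad m=(1-\delta_q(\pi))n+O_q(1).\]
A product of $L'$-caps is an $L'$-cap. Taking powers of a fixed cap and appending zero coordinates, we find $L'$-caps of size at least $q^{(\kappa-o(1))m}$ in $\Z_q^m$. For large $n$, therefore, both $S$ and some $L'$-cap in $\Z_q^m$ have at least $q^{\beta n}$ elements. Subsets of $m$-tangent sets are $m$-tangent, so Theorem \ref{thm:main} applies to a subset of $S$ of size $\lceil q^{\beta n}\rceil$. This gives $r_L(N)\ge N^{\beta-o(1)}$, and $\beta<\alpha$ was arbitrary.
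\end{proof}

\subsection{$3x+y=2z+2w$ and cap sets}

\begin{proof}[Proof of Theorem \ref{thm:L3}]
Take $q=3$ and $u=1$. Then $L'=y-2z-2w\equiv y+z+w\pmod 3$, so the $L'$-caps are the cap sets and $\kappa=\log_3\Theta$. Since $g_1=2$ and $g_2=1$, the first assertion is Proposition \ref{prop:rate}.

By \eqref{eq:theta}, we have $\kappa>0.726$. For $\pi=(0.7555,\,0.1945,\,0.05)$ we have $\delta_3(\pi)=0.14725$, and
\[H_3(\pi)>0.61902,\qquad(1-\delta_3(\pi))\kappa>0.85275\cdot0.726>0.61909.\]
Thus $\alpha>0.619$.
\end{proof}

The other two exponents quoted in the introduction come from the following choices. The nine-point cap set is the case $q=3$ of Lemma \ref{lem:paraboloid} below.
\[
\begin{array}{c|c|c|c|c}
\text{input}&\kappa\ge&\pi&H_3(\pi)>&(1-\delta_3(\pi))\kappa>\\\hline
\text{nine points in }\F_3^3&2/3&(0.777,\,0.182,\,0.041)&0.579&0.578\\
\Theta>2.2292&0.7296&(0.754,\,0.195,\,0.051)&0.622&0.621
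\end{array}
\]

\subsection{The limit of the construction}

A standard application of the polynomial method shows that Lemma \ref{lem:tangent} is essentially best possible for $q=3$.

\begin{proposition}\label{prop:optimal}
Every $m$-tangent subset of $\F_3^n$ has at most $|E|$ elements, where
\[E=\{e\in\{0,1,2\}^n:e_1+\dots+e_n\le2(n-m)\}.\]
Conversely, Lemma \ref{lem:tangent} gives an $m$-tangent set with at least $|E|/(n+1)^2$ elements.
\end{proposition}

\begin{proof}
Let $S$ be $m$-tangent, and let $V_t$ be the common kernel of the linear forms $\lambda_{t,1},\dots,\lambda_{t,n-m}$. The polynomial
\[P_t(v)=\prod_{k=1}^{n-m}\left(1-\lambda_{t,k}(v-t)^2\right)\]
equals $1$ at $t$ and vanishes on the rest of $S$. The $P_t$ are therefore linearly independent as functions on $\F_3^n$. They lie in the span of the monomials $v^e$ with $e\in E$, which proves the upper bound.

The set $E$ is a union of at most $(n+1)^2$ of the sets in Lemma \ref{lem:tangent}. Each of these has $n_1+2n_2\le2(n-m)$, hence $\lceil n_1/2\rceil+n_2\le n-m$, and so is $m$-tangent.
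\end{proof}

It follows that Theorem \ref{thm:L3} captures everything that Theorem \ref{thm:main} can give for $L_3$ in base $3$. To bound this, let $S$ be as in Theorem \ref{thm:main} and put $\delta=1-m/n$. We have
\[|E|\le\sum_{e\in\{0,1,2\}^n}3^{2(n-m)-(e_1+\dots+e_n)}=3^{2\delta n}(13/9)^n,\]
and $|S|\le2.756^m$ by \eqref{eq:theta}. Consequently
\[\tfrac1n\log_3|S|\le\min\{0.335+2\delta,\ 0.923(1-\delta)\}<0.74,\]
as one sees by treating $\delta\le0.2$ and $\delta\ge0.2$ separately.

\section{The paraboloid and other four-variable forms}\label{sec:four}

Let $L_4$, $p$ and $q=p^e$ be as in Theorem \ref{thm:four}. Order the variables so that $p$ divides the first coefficient. The three coefficients of $L'$ are then nonzero modulo $p$, and their sum is zero modulo $q$. In particular, $p$ is odd. The classical elliptic paraboloid supplies caps for all such forms at once.

\begin{lemma}\label{lem:paraboloid}
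There is an $L'$-cap of size $q^2$ in $\Z_q^3$. Hence $\kappa\ge2/3$.
\end{lemma}

\begin{proof}
Let $\nu$ be a nonsquare in $\F_p$, and put
\[\Pi=\{(v_1,v_2,v_1^2-\nu v_2^2):v_1,v_2\in\F_p\}\subseteq\F_p^3.\]
A line with direction $(0,0,1)$ meets $\Pi$ once. On a line with any other direction $(d_1,d_2,d_3)$, membership in $\Pi$ is a quadratic equation with leading coefficient $d_1^2-\nu d_2^2\ne0$. So $\Pi$ has no three collinear points. A nonconstant solution to $L'=0$ over $\F_p$ consists of three distinct collinear points, so $\Pi$ contains none.

Let $C\subseteq\Z_q^3$ consist of the $q^2$ vectors whose $e$ base-$p$ digit vectors all lie in $\Pi$. Consider a solution in $C$ whose three members have the same digits in all places below some $j<e$. These places contribute zero modulo $q$, so the digits in place $j$ solve $L'=0$ modulo $p$ and are equal. By induction, the solution is constant.
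\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
We apply Proposition \ref{prop:rate} with $\kappa\ge2/3$. First let $\pi$ be uniform on $\{0,\dots,R\}$, where $R=\lfloor q^\gamma\rfloor$ and $0<\gamma<1$. Then $H_q(\pi)>\gamma$. Since $g_r\ge(q-r)/r$, we also have
\begin{equation}\label{eq:uniform}
\delta_q(\pi)\le\frac1{R+1}\sum_{r=1}^R\frac r{q-R}=\frac R{2(q-R)}\le\frac1{2(q^{1-\gamma}-1)}.
\end{equation}
Taking $\gamma=2/3$ gives the second exponent in the theorem.

For the exponent $4/7$, it suffices to find $\pi$ with $H_q(\pi)\ge4/7$ and $\delta_q(\pi)\le1/7$. If $q\ge37$, then $q^{3/7}>9/2$, and \eqref{eq:uniform} with $\gamma=4/7$ provides one. For the remaining odd prime powers, take $\pi_0,\pi_1,\dots$ proportional to the weights below, with all further entries zero. Here $H=H_q(\pi)\ln q$ is the entropy in natural units. Since $\delta_q(\pi)$ is nonincreasing in $q$, it need only be computed at the smallest $q$ in each row.
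\[
\begin{array}{c|c|c|c|c}
q&\text{weights}&\delta_q(\pi)\le&H>&\frac47\ln q<\\\hline
3&16,4,1&1/7&0.66&0.63\\
5&4,2,1&1/7&0.95&0.92\\
7&8,4,2,1&11/90&1.13&1.12\\
9,\,11&6,4,2,1,1&1/7&1.376&1.371\\
13,\,17&6,5,4,2,2,1&11/80&1.63&1.62\\
19,\,23,\,25&3,3,2,2,1,1,1&59/468&1.844&1.840\\
27,\,29,\,31&2,2,2,2,2,2,1,1&0.13&2.04&1.97
\end{array}
\]
Both requirements hold in every row.
\end{proof}

When $q=3$, the form $L'$ is congruent to plus or minus the sum of its three variables, so the bounds of Theorem \ref{thm:L3} apply unchanged. For example, $4x+4y-3z-5w$ has exponent greater than $0.619$, compared with $\log_73=0.5645\ldots$ in \cite{HS}.

\section*{Computational and AI Assistance}

This paper was written by an AI system. Its numerical inequalities involve only logarithms of explicit rational numbers and can be checked with a calculator. The lower bounds for $\Theta$ from \cite{Fun} and \cite{Lu} are quoted and were not verified independently. The latter is used only for the exponent $0.621$.

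\end{document}
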